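\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\tcd}{\mathcal T}
\newcommand{\real}{\mathcal Z}
\newcommand{\hier}{\mathcal H}
\newcommand{\tor}{\mathbb T}
\DeclareMathOperator{\pro}{\mathbf{Pro}}
\DeclareMathOperator{\aff}{\mathbf{Aff}}

\title{The relations between the cluster structures of a TCD map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Outline}
The goal of this paper is to determine which values the cluster variables of a triple crossing diagram map (TCD map) and of its sections can take simultaneously. In his thesis \cite{Aff}, Affolter proved that the affine cluster structure of a TCD map is the projective cluster structure of a section. By iteration, a TCD map carries a whole hierarchy of cluster structures. He observed that the members of the hierarchy cannot be independent, and asked for the relations between them \cite[Section 1.6, Q9]{Aff}. We strengthen his theorem to an exact characterization of the hierarchies that occur. It holds for every minimal diagram and for all non-zero values of the variables.

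We first describe the objects informally, then discuss the approach and earlier work, and then list the results and the questions that remain open.

\subsection{TCD maps}
A \emph{triple crossing diagram} (TCD) consists of oriented curves in a disc, called \emph{strands}. They meet only in triple crossings, and they orient every complementary region either clockwise or counterclockwise. A \emph{TCD map} $T$ places a point of $\CP^m$ in each counterclockwise region, so that the three points at any crossing are distinct and collinear.

Every interior clockwise region $f$ carries a projective cluster variable $X_f$. Once a hyperplane $H$ avoiding the points is chosen, every interior counterclockwise region $w$ carries an affine cluster variable $Y_w$. The lines of $T$ cut out a new TCD map in $H$, the \emph{section} $\sigma_H(T)$. The theorem mentioned above \cite[Section 6.2]{Aff} is the identity
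\begin{equation}\label{eq:affpro}
\aff_H(T)=\pro(\sigma_H(T)).
\end{equation}

\subsection{Summary}
Identity \eqref{eq:affpro} is also the main correspondence theorem of Affolter, George, Glick and Ramassamy \cite{AGGR}, who in addition parametrize the moduli space of TCD maps. Each cluster structure by itself is well understood through positroid varieties \cite{Pos,MS,AGPR}. The combinatorics of iterated sections appears in zonotopal tilings \cite{Gal}, in T-duality \cite{PSW} and in weaves \cite{CLSW}. To our knowledge, the relations between the variables of different sections have not been determined before.

Our starting point is to treat $Z=(X,Y)$ as one collection, with one variable for each interior region. These variables turn out to be exactly the gauge invariants of a sparse matrix $M(Z)$, the \emph{strand matrix}. It has one row per crossing and one column per strand, and its non-zero entries are signed Laurent monomials in $Z$. The geometric question becomes the question whether $M(Z)$ has a kernel vector without zero entries.

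To eliminate the kernel vector we prove a Gr\"obner basis theorem. Its closest relatives are the theorems on maximal minors of generic and of sparse generic matrices \cite{SZ,BZ,Boo}, and a theorem of Berget and Fink on pairs of linear spaces \cite{BF}. Maximal minors only detect a non-zero kernel vector, which is a weaker condition than ours. Our proof uses an iteration of the kind known from tropical linear algebra and mean payoff games \cite{AGG}.

\subsection{List of results}
Let $\tcd$ be a minimal TCD with $n$ strands and set of crossings $B$. A \emph{circuit} is an inclusion-minimal non-empty set of crossings that involves no more strands than it has elements.

\begin{description}
\item[R1) Realizability] The values $Z=(X,Y)$ belong to a TCD map and a hyperplane if and only if $M(Z)t=0$ has a solution $t\in(\C^*)^n$ (Theorem \ref{th:criterion}).

\item[R2) All relations between $X$ and $Y$] Every circuit determines a square submatrix of $M(Z)$. The determinants of these submatrices generate the ideal of all relations (Theorem \ref{th:ideal}). There are $|B|-r$ independent relations, where $r$ is the largest size of a set of crossings that contains no circuit (Lemma \ref{lem:local}).

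\item[R3) The whole hierarchy] A sequence of values belongs to the iterated sections of a TCD map if and only if each consecutive pair satisfies R1. The ideal of all relations is the saturation of the ideal of circuit determinants by one explicit Laurent polynomial (Theorem \ref{th:hierarchy}).

\item[R4) Balanced diagrams] For balanced diagrams we compute $r$. In particular, the $\binom{n-1}{3}$ cluster variables in the hierarchy of $n\geq4$ points in general position have transcendence degree $\binom{n-1}{2}-2$ (Section \ref{sec:balanced}).

\item[R5) The saturation is necessary] In view of R2 and R3, one might expect the circuit determinants themselves to generate the ideal of the whole hierarchy. This is false. For a triple of flags in $\CP^N$ the hierarchies form a set of dimension at most $N^2$, while the determinants cut out a set of dimension at least $N^3/24-O(N^2)$ (Theorem \ref{th:counter}).
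\end{description}

\subsection{Open questions}
\begin{description}
\item[Q1) Generators] For three or more cluster structures we describe the ideal as a saturation, but we do not list generators of the saturated ideal. Is there a combinatorial list?
\item[Q2) Other diagrams] What is the analogue of R2 for non-minimal diagrams, and for diagrams on the torus?
\end{description}

\section{TCD maps and sections}\label{sec:tcd}

In this section we fix notation and collect known facts in the form in which we need them.

All TCDs are \emph{minimal} \cite{Thu}. This means that no strand is closed, no strand intersects itself, and there is no \emph{parallel intersection}, that is, no two strands both run from a crossing $b$ to a crossing $b'$. We write $S$ for the set of strands and $n=|S|$. For a crossing $b$, the set of its three strands is $S(b)$. A \emph{side} of a region is a piece of a strand on its boundary between consecutive crossings or endpoints.

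The bipartite graph $G$ of $\tcd$ has the crossings $B$ as black vertices and the counterclockwise regions $W$ as white vertices, joined by incidence. Its interior faces are the interior clockwise regions. The \emph{maximal dimension} of $\tcd$ is $d=|W|-|B|-1$, and we assume $d\geq 1$.

Let $T$ be a TCD map with homogeneous lifts $R(w)$. At each crossing there is a relation $\sum_{w\sim b}\mu(b,w)R(w)=0$ with non-zero \emph{edge weights} $\mu$. A hyperplane $H$ is \emph{generic} if it contains no point of $T$. In that case we can scale the lifts so that a linear form defining $H$ equals $1$ on all of them. In this \emph{affine gauge}, the three weights at each crossing sum to zero.

\begin{definition}[\cite{Aff}]\label{def:variables}
Let $f$ be an interior face with vertices $b_1,w_1,\dots,b_p,w_p$ in counterclockwise order. Its \emph{projective cluster variable} is
\[
X_f=(-1)^{p+1}\prod_{i=1}^p\frac{\mu(b_i,w_i)}{\mu(b_{i+1},w_i)}.
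\]
Let $w$ be an interior white vertex with neighbours $b_1,\dots,b_p$, and let $b_i$ have the neighbours $w,w_i,w_i'$ in counterclockwise order. With $\mu$ in affine gauge, the \emph{affine cluster variable} of $w$ is
\[
Y_w=(-1)^{p+1}\prod_{i=1}^p\frac{\mu(b_i,w_i')}{\mu(b_i,w_i)}.
\]
\end{definition}

We will use the following standard fact about plane graphs. A $\C^*$-connection is determined up to gauge by its monodromies around the bounded faces, and these can be prescribed freely. If the connection is $1$ on a spanning forest, its other values are Laurent monomials in the monodromies. In particular, the variables $X$ are coordinates on the edge weights of $G$ modulo rescaling at vertices.

\begin{definition}[\cite{Aff}]
Let $d\geq2$. Join consecutive boundary vertices of $G$ by edges, and triangulate all faces by diagonals between white vertices. Subdivide each new edge by a black vertex. The faces of the resulting connected graph $G^i$ are quadrilaterals and hexagons. The graph of the \emph{section} $\sigma(\tcd)$ has a white vertex for each black vertex of $G^i$ and a black vertex for each face of $G^i$, joined by incidence, with the black vertices of degree two contracted.

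Let $T$ be a TCD map and $H$ a generic hyperplane. We say that the section \emph{exists} if the points at each black vertex of $G^i$ span a line and the points of each hexagon span a plane. The intersections of these lines with $H$ then form a TCD map $\sigma_H(T)$ on $\sigma(\tcd)$.
\end{definition}

As in \cite{Aff}, a strand that is the only side of a clockwise region is discarded when taking sections. This affects neither $G$ nor the variables. By \cite[Section 4.2]{Aff}, the diagram $\sigma(\tcd)$ is minimal, its maximal dimension is $d-1$, and its interior faces $f_w$ correspond to the interior white vertices $w$ of $G$.

Identity \eqref{eq:affpro} is stated in \cite{Aff} under further genericity assumptions. We repeat the computation to show that they are not needed.

\begin{lemma}[\cite{Aff,AGGR}]\label{lem:affpro}
If $\sigma_H(T)$ exists, then its variable $X_{f_w}$ equals the variable $Y_w$ of $T$.
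\end{lemma}
\begin{proof}
Contractions do not change the variables $X$, so we work before contracting. Let $b_1,\dots,b_p$ be the neighbours of $w$ in $G^i$ in counterclockwise order. Define $w_i,w_i'$ as in Definition \ref{def:variables}, with $w_i=w_i'$ if $b_i$ has degree two. In affine gauge put $u_i=R(w_i)-R(w)$, and define $\lambda_i$ by $R(w_i')-R(w)=\lambda_iu_i$. Then $Y_w=-\prod_i\lambda_i^{-1}$.

The vector $u_i$ lifts the point of the section that belongs to $b_i$. The relation at the face between $b_i$ and $b_{i+1}$ is
\[
u_{i+1}-\lambda_iu_i=R(w_{i+1})-R(w_i').
\]
Its right-hand side vanishes for a quadrilateral and lifts the third point for a hexagon. Hence $X_{f_w}=(-1)^{p+1}\prod_i(-\lambda_i)^{-1}=Y_w$.
\end{proof}

Next we construct TCD maps from arbitrary weights. Number the strands $1,\dots,n$ counterclockwise by their starting points, beginning with any strand. Let $a_1<a_2<a_3$ be the strands at a crossing $b$. By minimality their parts before $b$ meet only in $b$, so they arrive at $b$ in the counterclockwise order $a_1,a_2,a_3$. Let $\nu(b)$ be the white vertex in the sector between the outgoing ray of $a_1$ and the incoming ray of $a_3$. This is the li-matching of \cite{Aff}. The next lemma says that it is a matching and that the associated orientation is acyclic.

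\begin{lemma}[{\cite[Section 4.3]{Aff}}]\label{lem:acyclic}
The crossings can be ordered so that, for each $b$, the vertex $\nu(b)$ is adjacent to no crossing that precedes $b$.
\end{lemma}

Given non-zero weights $\mu$, let $K$ be the $B\times W$ matrix with entries $\mu(b,w)$. Let $V$ be the quotient of $\C^W$ by the row space of $K$, and let $R_\mu(w)\in V$ be the class of the basis vector of $w$. The following lemma is in substance known, compare \cite{MS,AGPR,AGGR}. We include a proof because we need it for all weights.

\begin{lemma}\label{lem:universal}
For all non-zero weights $\mu$ we have $\dim V=d+1$, and $T_\mu=[R_\mu]$ is a TCD map. If $d\geq2$, all its sections with generic hyperplanes exist. Every TCD map that spans $\CP^d$ and has the same variables $X$ is projectively equivalent to $T_\mu$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:acyclic}, the columns $\nu(B)$ of $K$ form an invertible triangular matrix. Thus $\dim V=d+1$. Moreover, an element of $\ker K=V^*$ can be prescribed freely on $W\setminus\nu(B)$ and is then computed crossing by crossing.

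We claim that for every strand $s$ there is $\phi_s\in\ker K$ that vanishes on the right of $s$, and is non-zero at each white vertex that has a side on $s$. Number the strands so that $s=1$. Let $b_1,\dots,b_p$ be the crossings along $s$, and let $w_0,\dots,w_p$ be the regions on the left of its consecutive pieces. Then $\nu(b_i)=w_i$.

For any crossing $b$, the region $\nu(b)$ is enclosed by the parts of $a_2$ and $a_3$ before $b$ and by the counterclockwise boundary arc from the start of $a_2$ to the start of $a_3$. This arc does not contain the start of $s$. Hence $w_0\notin\nu(B)$. Let $\phi_s$ be $1$ at $w_0$ and $0$ on the rest of $W\setminus\nu(B)$.

If $\nu(b)$ is on the right of $s$, then $b$ is not on $s$, so all neighbours of $b$ are on the right of $s$. By induction, $\phi_s$ vanishes on the right of $s$. The third neighbour of $b_i$ lies on the right of $s$, so $\phi_s(w_i)$ is a non-zero multiple of $\phi_s(w_{i-1})$. This proves the claim.

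Now let $f$ be a clockwise region, interior or not. Its sides lie on distinct strands. Indeed, if two sides were on $s$, an arc in $f$ joining them would cut off a disc on the right of $s$. The strand that continues the boundary of $f$ after the earlier side enters this disc. It could only leave through a self-intersection or a parallel intersection with $s$.

Let $s_1,\dots,s_q$ be these strands, and let $v_j$ be the white vertex across the side on $s_j$. For $i\neq j$, the region $v_j$ is on the right of $s_i$, because $f$ is. So $\phi_{s_i}(v_j)\neq0$ exactly if $i=j$, and the vectors $R_\mu(v_j)$ are linearly independent. Every white vertex borders a clockwise region, and any two neighbours of a crossing border a common one. Hence $T_\mu$ is a TCD map, and its sections exist.

Finally, a TCD map with the same variables $X$ has lifts with weights $\mu$. These lifts define a linear map on $V$, which is an isomorphism if the TCD map spans $\CP^d$.
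\end{proof}

\section{Cluster variables and the strand matrix}\label{sec:matrix}

In this section we move the edge weights from the white vertices to the strands. After that, the two kinds of cluster variables are given by the same formula.

\begin{definition}
\emph{Strand weights} are numbers $c_{b,s}$ for $b\in B$ and $s\in S(b)$. The \emph{strand matrix} $M(c)$ is the $B\times S$ matrix with these entries and zeros elsewhere. A \emph{gauge transformation} rescales its rows and columns by non-zero factors. For non-zero strand weights and an interior region $\rho$ with $p$ corners, put
\begin{equation}\label{eq:z}
Z_\rho(c)=(-1)^{p+1}\prod_{b\text{ corner of }\rho}\frac{c_{b,s'}}{c_{b,s}},
\end{equation}
where the boundary of $\rho$, oriented by the strands, arrives at $b$ along $s$ and leaves along $s'$.
\end{definition}

For $s\in S(b)$, let $w(b,s)$ be the neighbour of $b$ whose sector at $b$ is not bounded by $s$. We identify edge weights with non-zero strand weights by $c_{b,s}=\mu(b,w(b,s))$.

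\begin{lemma}\label{lem:formula}
We have $X_f=Z_f(c)$ for every interior face $f$. In affine gauge we also have $Y_w=Z_w(c)$ for every interior white vertex $w$.
\end{lemma}
\begin{proof}
Consider a corner $b$ with strands $s,s'$ as in \eqref{eq:z}. If the region is a white vertex $w$, the neighbours of $b$ in counterclockwise order are $w,w(b,s),w(b,s')$. If the region is a face, its counterclockwise boundary in $G$ passes through $w(b,s),b,w(b,s')$ in this order. In both cases $b$ contributes the factor $c_{b,s'}/c_{b,s}$ in Definition \ref{def:variables}.
\end{proof}

\begin{lemma}\label{lem:gauge}
The map $c\mapsto Z(c)$ induces a bijection from gauge classes of non-zero strand weights to assignments of non-zero numbers to the interior regions. It has a right inverse $Z\mapsto c(Z)$ whose components are signed Laurent monomials.
\end{lemma}
\begin{proof}
Consider the plane graph whose vertices are the crossings and whose edges are the pieces of strands between consecutive crossings. Its bounded faces are the interior regions. Give the piece of $s$ from $b$ to $b'$ the value $h=c_{b,s}/c_{b',s}$.

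No strand is closed, so every connection $h$ arises in this way, from strand weights that are unique up to rescaling columns. Rescaling a row is a gauge transformation of $h$ at a vertex. Up to the sign in \eqref{eq:z}, $Z_\rho$ is the monodromy of $h$ around $\rho$. The first claim now follows from the standard fact in Section \ref{sec:tcd}. To obtain $c(Z)$, set $h=1$ on a spanning forest and $c_{b,s}=1$ at the first crossing of each strand.
\end{proof}

We write $M(Z)=M(c(Z))$. Let $\real(\tcd)$ be the set of all $Z=(X,Y)$ that belong to a TCD map on $\tcd$, in any dimension, and a generic hyperplane.

\begin{theorem}\label{th:criterion}
Let $Z$ be any assignment of non-zero numbers to the interior regions of a minimal TCD $\tcd$. Then $Z\in\real(\tcd)$ if and only if $M(Z)t=0$ for some $t\in(\C^*)^S$. In this case $Z$ is realized by a TCD map that spans $\CP^d$. If moreover $M(Z)$ has rank $n-1$, then this map and the hyperplane are unique up to a projective transformation.
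\end{theorem}
\begin{proof}
Assume that $Z$ is realized, and let $c$ be the weights in affine gauge. The rows of $M(c)$ sum to zero, so $(1,\dots,1)$ is in its kernel. By Lemmas \ref{lem:formula} and \ref{lem:gauge}, $M(Z)$ is gauge equivalent to $M(c)$. Thus it has a kernel vector without zero entries.

Conversely, let $t$ be such a vector and put $c_{b,s}=c(Z)_{b,s}\,t_s$. Then $Z(c)=Z$, and the corresponding edge weights $\mu$ sum to zero at each crossing. Hence there is a linear form on $V$ that equals $1$ on all $R_\mu(w)$. It defines a generic hyperplane for the TCD map $T_\mu$ of Lemma \ref{lem:universal}, and $\mu$ is in affine gauge with respect to it. By Lemma \ref{lem:formula} this pair realizes $Z$.

If the rank is $n-1$, then $t$ is unique up to a factor. So the weights in affine gauge are unique up to rescaling rows. These weights determine $V$, the vectors $R_\mu(w)$ and the linear form.
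\end{proof}

\section{Relations between projective and affine cluster variables}\label{sec:ideal}

We now eliminate $t$ from Theorem \ref{th:criterion}. For $C\subset B$, let $S(C)$ be the union of the sets $S(b)$ with $b\in C$. If $C$ is non-empty and $|S(C)|=|C|$, let $\delta_C$ be the determinant of the submatrix of $M$ with rows $C$ and columns $S(C)$.

\begin{definition}
A \emph{circuit} is an inclusion-minimal non-empty set $C\subset B$ with $|S(C)|\leq|C|$. A set of crossings is \emph{independent} if it contains no circuit.
\end{definition}

These are the circuits of Lorea's hypergraphic matroid \cite{Lor}. If $C$ is a circuit and $b\in C$, then $C\setminus\{b\}$ is non-empty and involves at least $|C|$ strands. Therefore
\begin{equation}\label{eq:circuit}
S(C\setminus\{b\})=S(C)\quad\text{and}\quad |S(C)|=|C|.
\end{equation}

Let $\mathcal K$ be the set of all strand weights $c$, zeros allowed, such that $M(c)t=0$ for some $t\in(\C^*)^S$. It is the image of a vector bundle over $(\C^*)^S$, so it is irreducible. Its points without zero entries are dense in it.

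\begin{theorem}\label{th:groebner}
The determinants $\delta_C$ of the circuits generate the ideal of all polynomials that vanish on $\mathcal K$. They form a Gr\"obner basis for every monomial order.
\end{theorem}
\begin{proof}
Each $\delta_C$ vanishes on $\mathcal K$, because the restriction of $t$ to $S(C)$ is a non-zero kernel vector of the submatrix. Now fix a monomial order and let $F\neq0$ vanish on $\mathcal K$. We have to find a circuit $C$ such that the leading monomial of $\delta_C$ divides the leading monomial of $F$.

Let $\Sigma$ be the set of pairs $(b,s)$ such that $c_{b,s}$ divides the leading monomial of $F$. On a finite set of monomials, a monomial order is induced by a weight vector. So we can choose integer weights $\omega_{b,s}$ with the following property: among the monomials that are squarefree or occur in $F$, a larger monomial has strictly smaller weight.

For $v\in\Z^S$ and $b\in B$, let $A_b$ be the set of those $s\in S(b)$ at which $\omega_{b,s}+v_s$ is minimal. Start with $v=0$ and repeat the following step as long as possible:
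\begin{quote}
Choose $(b,s)\in\Sigma$ with $A_b=\{s\}$, increase $v_s$ by one, and set $\beta(s)=b$.
\end{quote}

\emph{The process does not stop.} Assume that it stops at $v$. Then for each $b$, either $|A_b|\geq2$, or $A_b=\{s\}$ with $(b,s)\notin\Sigma$. Hence there are numbers $\gamma_{b,s}$ that are non-zero on $\Sigma$ and satisfy $\sum_{s\in A_b}\gamma_{b,s}=0$ for all $b$. For each $b$ we correct one $\gamma_{b,s}$ with $s\in A_b$ by a polynomial multiple of $\varepsilon$. In this way we obtain polynomials $\gamma_{b,s}(\varepsilon)$ with constant terms $\gamma_{b,s}$ and
\[
\sum_{s\in S(b)}\varepsilon^{\omega_{b,s}+v_s}\gamma_{b,s}(\varepsilon)=0\quad\text{for all }b.
\]
For $\varepsilon\neq0$, the weights $c_{b,s}=\varepsilon^{\omega_{b,s}}\gamma_{b,s}(\varepsilon)$ lie in $\mathcal K$, with $t_s=\varepsilon^{v_s}$. However, the leading monomial of $F$ has smaller weight than all other monomials of $F$, and it does not vanish at $\gamma$. Thus $F(c)$ is a non-zero Laurent polynomial in $\varepsilon$, a contradiction.

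\emph{An infinite process produces a circuit.} At all times, $s\in A_{\beta(s)}$ holds for every $s$ for which $\beta(s)$ is defined. This is true directly after $v_s$ is increased, because all numbers are integers, and it remains true when other coordinates are increased. It follows that $\beta$ is always injective. Indeed, just before we set $\beta(s)=b$ we have $A_b=\{s\}$, so no other strand $s'$ has $\beta(s')=b$.

Let $U\neq\emptyset$ be the set of strands whose coordinate tends to infinity. The other coordinates are bounded. So at a sufficiently late time, $s\in A_{\beta(s)}$ forces $S(\beta(s))\subset U$ for all $s\in U$. Fix such a time and put $C=\beta(U)$. Then $S(C)=U$ and $|C|=|U|$. The monomial
\[
\prod_{s\in U}c_{\beta(s),s}
\]
occurs in $\delta_C$, and it uses a minimizer of $\omega_{b,s}+v_s$ in every row. Each monomial of $\delta_C$ uses every column once, so this one has the smallest weight. Thus it is the leading monomial of $\delta_C$. It is squarefree and supported in $\Sigma$, so it divides the leading monomial of $F$.

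Finally, $C$ contains a circuit $C'$. The submatrix of $C$ is block triangular, with the submatrix of $C'$ as a diagonal block. Hence $\delta_{C'}$ divides $\delta_C$, and the leading monomial of $\delta_{C'}$ also divides that of $F$.
\end{proof}

A gauge transformation multiplies each minor of $M$ by a non-zero factor. So the vanishing of $\delta_C(Z):=\delta_C(c(Z))$ does not depend on the choices in Lemma \ref{lem:gauge}.

\begin{theorem}\label{th:ideal}
For every minimal TCD, the ideal of all Laurent polynomial relations between the projective and the affine cluster variables is prime, and it is generated by the determinants $\delta_C(X,Y)$ of the circuits.
\end{theorem}
\begin{proof}
By Theorem \ref{th:criterion}, $\real(\tcd)$ is the image under $c\mapsto Z(c)$ of the points of $\mathcal K$ without zero entries. So it is irreducible, and each $\delta_C(Z)$ vanishes on it. Let $F(Z)$ vanish on $\real(\tcd)$. A monomial multiple of $F(Z(c))$ is a polynomial that vanishes on a dense subset of $\mathcal K$. By Theorem \ref{th:groebner} it is a combination of the $\delta_C(c)$. Substituting $c=c(Z)$ proves the claim.
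\end{proof}

\begin{example}
Consider the TCD of a Q-net \cite[Section 2.3]{Aff}. Each strip carries two strands. Each quad contains two crossings, with strands $\{s,\bar s,u\}$ and $\{s,\bar s,\bar u\}$, where $s,\bar s$ and $u,\bar u$ belong to the two strips through the quad. A $2\times2$ block of quads therefore gives a set $C$ of eight crossings on eight strands.

The crossings of a quad can be matched with the strands of either of its strips. Assigning the four quads bijectively to the four strips shows that $\delta_C\neq0$. So every such block yields a non-trivial relation between the Laplace invariants and the affine cluster variables of the Q-net.
\end{example}

Let us now count the relations. Fix an inclusion-maximal independent set $B_0$ and put $r=|B_0|$. For each $b\notin B_0$ choose a circuit $C_b\subset B_0\cup\{b\}$. It contains $b$. Let $\Delta$ be the product of all minors of $M$, of any size, that use only rows in $B_0$ and are not identically zero.

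\begin{lemma}\label{lem:local}
The set $\real^\circ=\real(\tcd)\cap\{\Delta\neq0\}$ is non-empty. In $\{\Delta\neq0\}$ it is the zero set of the $|B|-r$ functions $\delta_{C_b}$, and their differentials are linearly independent along it. On $\real^\circ$ the matrix $M$ has rank $r$. In particular, $\real(\tcd)$ has codimension $|B|-r$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:gauge}, the torus of non-zero strand weights is the product of a gauge orbit and the torus of the variables $Z$. So we may work with $c$ instead of $Z$. Assume $\Delta(c)\neq0$.

Every non-empty $C\subset B_0$ satisfies $|S(C)|\geq|C|+1$. By Hall's theorem, for every strand $s$ the set $C$ can be matched into $S(C)\setminus\{s\}$. The corresponding minor is a factor of $\Delta$. So the rows $C$ remain independent after deleting any one column.

For $C=B_0$, this shows that no coordinate vanishes identically on the kernel of the rows $B_0$. Hence this kernel contains a vector $t$ without zero entries.

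For $C=C_b\setminus\{b\}$, it shows together with \eqref{eq:circuit} that the kernel of these rows in $\C^{S(C_b)}$ is spanned by the vector $u$ of signed maximal minors, and that $u$ has no zero entries. The restriction of $t$ to $S(C_b)$ is a non-zero multiple of $u$. Expanding along row $b$ gives
\[
\delta_{C_b}=\pm\sum_{s\in S(b)}c_{b,s}u_s .
\]
Therefore $\delta_{C_b}=0$ if and only if row $b$ annihilates $t$, and in this case row $b$ lies in the span of the rows $B_0$. This proves the statements on the zero set and on the rank.

The coefficients $u_s$ are non-zero and depend only on the rows $B_0$. So for fixed rows $B_0$, each equation is a linear equation for its own row, and it has solutions without zero entries. This proves non-emptiness and the independence of the differentials.
\end{proof}

\section{The cluster variables of all sections}\label{sec:hierarchy}

In this section we pass from two cluster structures to the whole hierarchy. Fix a minimal TCD $\tcd$ and a dimension $m$ with $1\leq m\leq d$. Put $\tcd_m=\tcd$, and fix sections $\tcd_{k-1}=\sigma(\tcd_k)$ for $2\leq k\leq m$.

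\begin{definition}
A \emph{flag of TCD maps} \cite{Aff} consists of subspaces $E_0\subset\dots\subset E_m=\CP^m$ with $\dim E_k=k$, and of TCD maps $T_k$ on $\tcd_k$ with values in $E_k$ for $1\leq k\leq m$. We require that $E_{k-1}$ is generic for $T_k$, and that $T_{k-1}=\sigma_{E_{k-1}}(T_k)$ for $k\geq2$.

The \emph{hierarchy} of the flag is $(X^m,\dots,X^0)$, where $X^k$ are the projective variables of $T_k$ for $k\geq1$, and $X^0$ are the affine variables of $T_1$. We write $\tor^k$ for the torus of all non-zero values of $X^k$, and $\hier\subset\tor^m\times\dots\times\tor^0$ for the set of all hierarchies.
\end{definition}

By Lemma \ref{lem:affpro}, the pair $(X^k,X^{k-1})$ is the collection $Z$ of $T_k$. We add an index $k$ to the objects of Sections \ref{sec:matrix} and \ref{sec:ideal} that belong to $\tcd_k$, and we regard $M_k$, its minors and $\Delta_k$ as functions of this pair.

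Let $\mathcal A_k$ be the space of non-zero strand weights on $\tcd_k$ with zero row sums, modulo rescaling rows. It is isomorphic to $(\C\setminus\{0,1\})^{B_k}$. Formula \eqref{eq:z} defines maps $p_k:\mathcal A_k\to\tor^k$ and $q_k:\mathcal A_k\to\tor^{k-1}$. The image of $(p_k,q_k)$ is $\real(\tcd_k)$.

\begin{lemma}\label{lem:submersion}
The maps $p_k$ and $q_k$ are surjective submersions with irreducible fibres.
\end{lemma}
\begin{proof}
Consider the pairs $(\mu,\phi)$, where $\mu$ are non-zero edge weights and $\phi\in\ker K$ has no zero entries. By Lemma \ref{lem:universal}, they form an open subset of a vector bundle over the torus of edge weights, and this subset meets every fibre. Hence $(\mu,\phi)\mapsto X(\mu)$ is a surjective submersion with irreducible fibres. It is the composition of $p_k$ with the surjection onto $\mathcal A_k$ given by the weights $\mu(b,w)\phi(w)$. So $p_k$ has the same three properties.

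Reversing all strands gives another minimal TCD. This exchanges clockwise and counterclockwise regions, preserves $\mathcal A_k$ and inverts every $Z_\rho$. Thus the claim for $q_k$ follows from the claim for $p_k$.
\end{proof}

\begin{theorem}\label{th:hierarchy}
Let $\tcd$ be a minimal TCD and $1\leq m\leq d$.
\begin{enumerate}
\item A point $(X^m,\dots,X^0)$ is the hierarchy of a flag of TCD maps if and only if, for each $1\leq k\leq m$, the matrix $M_k(X^k,X^{k-1})$ has a kernel vector without zero entries.
\item The set $\hier$ is irreducible of codimension $\sum_{k=1}^m(|B_k|-r_k)$.
\item A Laurent polynomial $F$ vanishes on $\hier$ if and only if, for some $e\geq0$, the product $(\Delta_1\cdots\Delta_m)^eF$ lies in the ideal generated by the $\sum_k(|B_k|-r_k)$ determinants $\delta_{C_b}$ of $\tcd_1,\dots,\tcd_m$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The condition is necessary by Lemma \ref{lem:affpro} and Theorem \ref{th:criterion}. For the converse we first work in maximal dimension. Let $\hat T_m$ be a TCD map with variables $X^m$ that spans $\hat E_m=\CP^d$.

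Suppose that $\hat T_k$ has variables $X^k$ and spans a space $\hat E_k$ of dimension $d-m+k$, which is the maximal dimension of $\tcd_k$. By Lemma \ref{lem:universal} it is projectively equivalent to the map provided by Theorem \ref{th:criterion}. So there is a generic hyperplane $\hat E_{k-1}\subset\hat E_k$ for which the affine variables are $X^{k-1}$.

If $k\geq2$, the section $\hat T_{k-1}$ exists by Lemma \ref{lem:universal}, and it has variables $X^{k-1}$ by Lemma \ref{lem:affpro}. It spans $\hat E_{k-1}$, because its points are the directions of the lines of the connected graph $G^i$. Thus the construction continues down to $\hat T_1$ and $\hat E_0$.

If $m=d$ we are done. Otherwise, note that each line of each $\hat T_k$, including the lines added for the section, meets $\hat E_0$ in at most one point. Choose a hyperplane $P$ of $\hat E_0$ that misses these finitely many points. For $k\geq2$, the plane of a hexagon of $\hat T_k$ meets $\hat E_{k-1}$ in a line of $\hat T_{k-1}$, so $P$ misses these planes as well. Therefore the projection from $P$ yields a flag of TCD maps in $\CP^m$, with $E_k$ the image of $\hat E_k$. The projection preserves the edge weights and the affine gauges, and hence the hierarchy.

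(2) and (3). Consider the fibre product
\begin{equation}\label{eq:fibre}
\mathcal F=\{(c_m,\dots,c_1)\in\mathcal A_m\times\dots\times\mathcal A_1 : q_k(c_k)=p_{k-1}(c_{k-1})\text{ for }2\leq k\leq m\}.
\end{equation}
By Lemma \ref{lem:submersion}, it is built from $\mathcal A_m$ by a tower of surjective submersions with irreducible fibres. So it is smooth and irreducible. By (1) its image is $\hier$, which is therefore irreducible.

All $p_k$ and $q_k$ are surjective, so $\mathcal F$ surjects onto each $\mathcal A_k$. By Lemma \ref{lem:local}, no $\Delta_k$ vanishes identically on $\hier$. Thus $\hier^\circ=\hier\cap\{\Delta_1\cdots\Delta_m\neq0\}$ is dense in $\hier$.

On the open set $\{\Delta_1\cdots\Delta_m\neq0\}$, the determinants $\delta_{C_b}$ define the scheme-theoretic fibre product of the smooth varieties $\real_k^\circ$ over the tori $\tor^{m-1},\dots,\tor^1$. Its set of points is $\hier^\circ$. Each projection $\real^\circ_k\to\tor^k$ is a submersion. Indeed, $\real_k^\circ$ is the image of an open subset of $\mathcal A_k$, and the composition is $p_k$. Hence the fibre product is smooth, of codimension $\sum_k(|B_k|-r_k)$. This proves (2).

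In particular the fibre product is reduced. So the $\delta_{C_b}$ generate the ideal of $\hier^\circ$ in the ring in which $\Delta_1\cdots\Delta_m$ is inverted. Since $\hier^\circ$ is dense in $\hier$, this proves (3).
\end{proof}

\section{Balanced diagrams}\label{sec:balanced}

A TCD is \emph{balanced}, with endpoint matching $\mathcal S^n_d$, if each strand runs from in-endpoint $i$ to out-endpoint $i+d$. Its maximal dimension is $d$, and its sections have endpoint matching $\mathcal S^n_{d-1}$ \cite{Aff}. For $1\leq d\leq n-2$, the graph $G$ is connected and has $d(n-d-2)$ interior faces \cite{Pos}. Euler's formula then gives $|B|=d(n-d-1)$.

\begin{theorem}\label{th:balanced}
Let $\tcd$ have endpoint matching $\mathcal S^n_d$ with $2\leq d\leq n-3$. Then $r=n-1$. Consequently $\real(\tcd)$ has codimension $(d-1)(n-d-2)-1$, and a point of $\real^\circ$ determines the TCD map spanning $\CP^d$ and the hyperplane up to a projective transformation.
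\end{theorem}
\begin{proof}
Clearly $r\leq n-1$. By Lemma \ref{lem:local}, $r$ is the rank of a generic strand matrix with zero row sums. A 2-2 move replaces two crossings with strands $\{s_1,s_2,s_3\}$ and $\{s_1,s_3,s_4\}$ by two crossings with strands $\{s_1,s_2,s_4\}$ and $\{s_2,s_3,s_4\}$. In both cases the two rows span a generic plane in the three-dimensional space of vectors with sum zero on these four strands. So $r$ is invariant under 2-2 moves. Minimal TCDs with the same endpoint matching are related by such moves \cite{Thu}, so it suffices to treat one diagram for each $(n,d)$.

Every minimal TCD with $n$ strands and maximal dimension $d$ can be completed to a minimal TCD with matching $\mathcal S^n_d$ by adding crossings at the boundary \cite[Section 4.3]{Aff}. This does not decrease $r$. So it suffices to find any minimal TCD with the given $n$ and $d$ that has $r=n-1$.

For $(n,d)=(5,2)$ take a balanced diagram. Its four crossings involve all five strands. No two crossings have the same three strands, since two of these strands would form a parallel intersection. Hence there is no circuit, and $r=4$.

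In this diagram, adjacent endpoints belong to different strands. Choose two adjacent endpoints, let their strands cross near the boundary, and add a short new strand through the new crossing. This crossing is the first on one of the two old strands and the last on the other, so the diagram remains minimal. Adjacent endpoints still belong to different strands, so the operation can be repeated.

Each time, $n$ and $r$ increase by one. If the region that is closed off is counterclockwise, we add two white vertices and $d$ increases by one. Otherwise we add one white vertex and $d$ is unchanged. In this way we reach all $(n,d)$ with $2\leq d\leq n-3$. The remaining claims follow from Lemma \ref{lem:local} and Theorem \ref{th:criterion}.
\end{proof}

The example that led to the question in \cite[Section 6.2]{Aff} is the matching $\mathcal S^n_{n-1}$, which describes $n$ points in general position in $\CP^{n-1}$.

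\begin{corollary}
Let $n\geq4$, let $\tcd$ have endpoint matching $\mathcal S^n_{n-1}$, and let $m=n-1$. The hierarchy consists of $\binom{n-1}{3}$ variables, and $\dim\hier=\binom{n-1}{2}-2$.
\end{corollary}
\begin{proof}
There are $\sum_{k=1}^{n-2}k(n-k-2)=\binom{n-1}{3}$ variables. For $k\in\{1,n-2,n-1\}$, one of the collections $X^k,X^{k-1}$ is empty, so there is no relation by Lemma \ref{lem:submersion}. By Theorems \ref{th:hierarchy} and \ref{th:balanced}, the codimension of $\hier$ is
\[
\sum_{k=2}^{n-3}\big((k-1)(n-k-2)-1\big)=\binom{n-2}{3}-(n-4).\qedhere
\]
\end{proof}

\section{Triples of projective flags}\label{sec:flags}

In this section we show that the factor $(\Delta_1\cdots\Delta_m)^e$ in Theorem \ref{th:hierarchy} cannot be omitted, even if we use the determinants of all circuits.

Let $e_1,e_2,e_3$ be the unit vectors of $\Z^3$, with indices modulo $3$. Put $\mathbf 1=e_1+e_2+e_3$ and $|x|=x_1+x_2+x_3$. Let $\tcd_k$ be the TCD of a triple of flags in $\CP^k$, see \cite{FG} and \cite[Section 11.2]{Aff}. Its crossings are the points $y\in\Z_{\geq0}^3$ with $|y|=k-1$. Its strands are the straight lines $\{y_i=a\}$ with $0\leq a<k$. Its white vertices are the points $x\in\Z^3_{\geq0}$ with $|x|=k$, and $y$ is adjacent to the three points $y+e_i$.

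This diagram is minimal and has maximal dimension $k$. All its interior faces are hexagons, and its section is $\tcd_{k-1}$. For these diagrams, the equations in \eqref{eq:fibre} are gluing equations for four flags of the kind studied in \cite{DGG}.

\begin{theorem}\label{th:counter}
Let $\tcd=\tcd_N$ and $m=N$. Then $\dim\hier\leq N^2$, whereas the common zero set of all circuit determinants of $\tcd_1,\dots,\tcd_N$ has dimension at least $N^3/24-O(N^2)$.
\end{theorem}
\begin{proof}
We have $\dim\mathcal A_k=\binom{k+1}{2}$ and $\dim\tor^k=\binom k2$. Thus the fibre product \eqref{eq:fibre} has dimension $\binom{N+1}{2}+\sum_{k<N}k=N^2$, which proves the first claim.

The variables of the hierarchy are indexed by the points $v\in\Z^3_{>0}$ with $|v|\leq N+1$. In $\tcd_k$, a point with $|v|=k+1$ labels the face with corners $v-\mathbf 1+e_i$, and a point with $|v|=k$ labels the white vertex with corners $v-e_i$. Write $c_{y,i}$ for the weight at $y$ of the strand on which $y_i$ is constant. For a suitable orientation of the plane, formula \eqref{eq:z} reads
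\[
X_v=\prod_{i=1}^3\frac{c_{v-\mathbf 1+e_i,\,i+1}}{c_{v-\mathbf 1+e_i,\,i+2}},\qquad
Y_v=\prod_{i=1}^3\frac{c_{v-e_i,\,i+2}}{c_{v-e_i,\,i+1}}.
\]
Let $\tau:\Z^3_{\geq0}\to\C^*$ be any function. On all the diagrams, put
\[
c_{y,i}=\tau(y+e_i)\,\tau(y+\mathbf 1-e_i).
\]
Then both expressions above equal
\begin{equation}\label{eq:tau}
Z_v=\prod_{i=1}^3\frac{\tau(v+e_i-e_{i+1})}{\tau(v+e_i-e_{i+2})}.
\end{equation}
So $\tau$ defines a point of $\tor^N\times\dots\times\tor^0$.

Call a point of $\Z^3$ \emph{pure} if its three coordinates have the same parity, and \emph{mixed} otherwise. Let $g(p,q)=p_1q_2+p_2q_3+p_3q_1$. At the pure points we choose $\tau$ arbitrarily. At the mixed points we put
\[
\tau(x)=(-1)^{g(\lfloor x/2\rfloor,\lceil x/2\rceil)},
\]
where we round each coordinate. Increasing an even coordinate of $x$ by one increases that coordinate of $\lceil x/2\rceil$. Increasing an odd coordinate does the same to $\lfloor x/2\rfloor$. By bilinearity of $g$ we obtain two facts.
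\begin{enumerate}
\item If $y$ is pure, then $c_{y,1}=c_{y,2}=c_{y,3}$. Indeed, all six points involved are mixed, and only one argument of $g$ varies among them.
\item Let $y$ be mixed, with $y_j\equiv y_l\not\equiv y_i$ modulo $2$. Then $c_{y,j}=-c_{y,l}$. Indeed, the four points involved are mixed. Up to sign, the two exponents differ by $g(e_i,e_j)-g(e_i,e_l)$ if $y_i$ is odd, and by $g(e_j,e_i)-g(e_l,e_i)$ if $y_i$ is even. Both differences are $\pm1$.
\end{enumerate}

Fix $k$, and let $\zeta$ be a primitive third root of unity. Give the strand $\{y_i=a\}$ of $\tcd_k$ the value $t=\varepsilon\zeta^i$ if $a\equiv k-1$ modulo $2$, and the value $t=1$ otherwise.

At a pure crossing all three strands are of the first kind, so by (1) the row annihilates $t$. At a mixed crossing only the strand with index $i$ is of the first kind, so by (2) the row applied to $t$ gives $\varepsilon\zeta^ic_{y,i}$. If we subtract this number from $c_{y,j}$, we obtain a point of $\mathcal K_k$ for every $\varepsilon\neq0$. Letting $\varepsilon\to0$ shows that $c$ is in the closure of $\mathcal K_k$. Hence all circuit determinants vanish at the point \eqref{eq:tau}, whatever the values of $\tau$ at the pure points are.

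Now consider the indices $v$ with $v_2\equiv v_3\not\equiv v_1$ modulo $2$. For these, exactly two of the six points in \eqref{eq:tau} are pure, and
\[
Z_v=\pm\frac{\tau(v+e_2-e_3)}{\tau(v-e_2+e_3)}.
\]
These are ratios of the values at consecutive pure points on lines of direction $e_2-e_3$. So they can be prescribed independently. The indices in question fill two of the eight parity classes, so there are $N^3/24+O(N^2)$ of them. This proves the second claim.
\end{proof}

\end{document}
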